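# Exact time-uniform coverage of asymptotic confidence sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asymptotic confidence sequences allow an analyst to monitor a sample mean continuously under weak moment assumptions, but their existing coverage guarantees hold only in a limit. We show that for i.i.d. data the Gaussian mixture interval, with the sample variance plugged in, is in fact a *nonasymptotic* confidence sequence once its tuning parameter is small enough. It needs no correction term, burn-in period or symmetry. The only assumption is that $\mathbb E[(Y-\mu)^2\mathbf 1(|Y-\mu|>x)]=o(1/\log x)$, and the conclusion can fail if $o$ is replaced by $O$. For every such distribution, we determine the gap between true and nominal coverage up to factors depending only on the level. Under a finite variance alone, we prove an infinite-horizon Berry–Esseen bound with the optimal rate. The results extend to data-driven tuning, and we illustrate them with treatment effects in randomized experiments.

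## 1 Introduction

A large-sample confidence interval need not reach its nominal level at any sample size. Even for Gaussian data, the usual interval built from a normal quantile and the sample variance undercovers for every $n$.

Waudby-Smith, Arbour, Sinha, Kennedy and Ramdas [23] developed a sequential counterpart of such intervals, and one might expect it to have the same defect. This paper shows that it does not. For the two-sided Gaussian mixture boundary, the leading error of the Brownian approximation increases coverage, however skewed the data are, provided that slightly more than two moments exist.

### 1.1 Asymptotic confidence sequences (AsympCSs)

Throughout, $(Y_t)_{t=1}^\infty$ are i.i.d. with mean $\mu$ and variance $\sigma^2\in(0,\infty)$. Write $\hat\mu_t=t^{-1}\sum_{i\le t}Y_i$ and $\hat\sigma_t^2=t^{-1}\sum_{i\le t}(Y_i-\hat\mu_t)^2$. Intervals $(C_t)$ form a $(1-\alpha)$-*confidence sequence* (CS) if $\mathbb P(\exists t\ge1:\mu\notin C_t)\le\alpha$. We study

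$$
\widetilde C_t(\rho):=\left(\hat\mu_t\pm\sqrt{\frac{2(t\hat\sigma_t^2\rho^2+1)}{t^2\rho^2}\log\frac{\sqrt{t\hat\sigma_t^2\rho^2+1}}{\alpha}}\right),\qquad
\mathrm{err}(\rho):=\mathbb P\big(\exists t\ge1:\mu\notin\widetilde C_t(\rho)\big). \tag{1}
$$

The parameter $\rho>0$ tunes the interval for sample sizes of order $1/(\rho\sigma)^2$. Two guarantees are given in [23].

- Their Theorem 2.2 says that $\widetilde C_t(\rho/\hat\sigma_t)$ is an *AsympCS*: its width is almost surely asymptotic to that of some unspecified CS with the same center. Their Proposition 2.5 treats (1) itself.
- Their Theorem 2.8 says that if (1) is monitored from time $m$ with a suitable $\rho_m\to0$, the miscoverage probability tends to $\alpha$. For i.i.d. data, its conditions require a moment of order greater than two.

Neither result gives a rate or says on which side of $\alpha$ the error lies. We work with the parametrization (1), because the version in their Theorem 2.2 has zero width at $t=1$.

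### 1.2 Contributions and outline

Theorem 2.1 bounds $|\mathrm{err}(\rho)-\alpha|$ under a finite variance. Under a logarithmic tail condition, it shows that $\mathrm{err}(\rho)<\alpha$ for all small $\rho$ and finds the exact order of the difference. Theorem 2.3 shows that the tail condition is sharp. Theorem 2.4 proves the corresponding guarantees for the data-tuned intervals of [23, Theorem 2.8]. Section 3 treats randomized experiments, and the proofs are in Appendix A.

## 2 Exact coverage of the Gaussian mixture

### 2.1 Warmup: symmetric observations

Let $S_t=\rho\sum_{i\le t}(Y_i-\mu)$ and $V_t=\rho^2\sum_{i\le t}(Y_i-\mu)^2$. With $\phi$ the standard normal density, Robbins' mixture [19] is

$$
M(x,v):=\int e^{\theta x-\theta^2v/2}\phi(\theta)\,d\theta=\frac1{\sqrt{1+v}}\exp\left\{\frac{x^2}{2(1+v)}\right\}. \tag{2}
$$

The interval (1) misses $\mu$ exactly when $M(S_t,V_t-S_t^2/t)\ge1/\alpha$.

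If $Y_1-\mu$ is symmetric, the inequality $\cosh y\le e^{y^2/2}$ makes $M(S_t,V_t)$ a supermartingale [5, 6]. Ville's inequality then gives level $\alpha$, apart from the small term $S_t^2/t$.

For skewed data the supermartingale property fails, and the resulting drift is of Berry–Esseen order. We will show that the drifts at $\theta$ and $-\theta$ cancel to leading order. Two effects remain: the overshoot of the boundary and the slack in $\cosh y\le e^{y^2/2}$. Both increase coverage.

### 2.2 Nonasymptotic validity and the exact order of the coverage error

Define

$$
L(\rho):=\frac{\mathbb E\big[(Y_1-\mu)^2(1\wedge\rho|Y_1-\mu|)\big]}{\sigma^2},\qquad
\Lambda(\rho):=\frac1{\sigma^2}\mathbb E\left[(Y_1-\mu)^2\,\frac{\log(1+\rho|Y_1-\mu|)}{1+\rho|Y_1-\mu|}\right],
$$

and $\varepsilon(\rho):=\sup_{u\ge1}\log(e+u)L(\rho/u)$. The quantity $L(\rho)$ is the classical truncated Lyapunov ratio at sample size $1/(\rho\sigma)^2$. We always have $0<\Lambda(\rho)\le L(\rho)\to0$ as $\rho\to0$.

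**Condition T** (Logarithmic tail of the variance). As $x\to\infty$, $\ \mathbb E[(Y_1-\mu)^2\mathbf 1(|Y_1-\mu|>x)]=o(1/\log x)$.

Condition T holds whenever $\mathbb E[Y_1^2\log(e+|Y_1|)]<\infty$. It implies $\varepsilon(\rho)\to0$, because for $\rho\le1$,

$$
\varepsilon(\rho)\le\sup_{r\le\rho}\ \log(e+1/r)\Big\{\sqrt r+\sigma^{-2}\,\mathbb E\big[(Y_1-\mu)^2\mathbf 1(|Y_1-\mu|>r^{-1/2})\big]\Big\}. \tag{3}
$$

**Theorem 2.1** (Exact time-uniform coverage). *For each $\alpha\in(0,1)$ there are constants $c,C,\varepsilon_0>0$, depending only on $\alpha$, such that the following hold for every distribution with finite positive variance and every $\rho>0$.*

*(a) $\ |\mathrm{err}(\rho)-\alpha|\le C\,L(\rho)$.*

*(b) If $\varepsilon(\rho)\le\varepsilon_0$, then*

$$
\alpha-C\,\Lambda(\rho)\ \le\ \mathrm{err}(\rho)\ \le\ \alpha-c\,\Lambda(\rho).
$$

*In particular, under Condition T, $(\widetilde C_t(\rho))_{t=1}^\infty$ is a nonasymptotic $(1-\alpha)$-CS for all sufficiently small $\rho$.*

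How small $\rho$ must be depends on the distribution, as it has to by Bahadur and Savage [1]. The dependence is only through $\varepsilon(\rho)$, so the result is uniform over moment classes.

**Corollary 2.2** (Rates and uniformity). *Put $n=1/(\rho\sigma)^2$ and $\beta_p=\mathbb E|Y_1-\mu|^p/\sigma^p$.*

*(i) For $\delta\in(0,1]$, we have $|\mathrm{err}(\rho)-\alpha|\le C\beta_{2+\delta}n^{-\delta/2}$. Moreover $\mathrm{err}(\rho)<\alpha$ whenever $n^{\delta/2}\ge2\beta_{2+\delta}/(\delta\varepsilon_0)$.*

*(ii) For every distribution with $\beta_3<\infty$, we have $\alpha-\mathrm{err}(\rho)\asymp\beta_3/\sqrt n$ for all large $n$, with constants depending only on $\alpha$.*

*(iii) As $n\to\infty$, $\mathrm{err}(\rho)\to\alpha$ uniformly over any class in which $(Y_1-\mu)^2/\sigma^2$ is uniformly integrable.*

*Proof.* For (i), use $1\wedge y\le y^\delta$ and $u^{-\delta}\log(e+u)\le2/\delta$ for $u\ge1$. For (ii), dominated convergence gives $\sqrt n\,\Lambda(\rho)\to\beta_3$. In (iii), $L(\rho)\to0$ uniformly. ∎

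Part (a) of Theorem 2.1 also recovers [23, Theorem 2.2] and makes its unspecified CS explicit. Indeed, (1) at level $\alpha/2$ with a small $\rho$ is a $(1-\alpha)$-CS, and all the half-widths in question are almost surely asymptotic to $\sigma\sqrt{\log t/t}$.

### 2.3 The logarithm cannot be removed

**Theorem 2.3** (Sharpness of Condition T). *Fix $\alpha\in(0,1)$ and a measurable $\varphi\ge0$ with $\varphi(x)=o(\log x)$. There is a mean-zero distribution with*

$$
\mathbb E[Y_1^2\mathbf 1(|Y_1|>x)]=O(1/\log x)\qquad\text{and}\qquad\mathbb E[Y_1^2\varphi(|Y_1|)]<\infty
$$

*such that $\mathrm{err}(\rho)>\alpha$ along a sequence $\rho\to0$.*

Thus a finite variance gives the right limit, while eventual exact validity requires one more logarithm in general.

### 2.4 Data-driven tuning

Now take $\rho_m^2=\gamma_m/(m\hat\sigma_m^2)$, with an arbitrary convention if $\hat\sigma_m=0$. Here $\gamma_m\to0$ is deterministic and $\gamma_m\ge m^{-1/2}$ for large $m$. Theorem 2.8 of [23] uses a constant multiple of $1/\log m$ for $\gamma_m$. Let $N\sim N(0,1)$, and set

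$$
\mathrm{err}_m:=\mathbb P\big(\exists t\ge m:\mu\notin\widetilde C_t(\rho_m)\big),\qquad
\rho_m^\star:=\sqrt{\frac{\gamma_m}{m\sigma^2}},\qquad
\alpha_m:=\mathbb E\big[1\wedge\alpha M(\sqrt{\gamma_m}N,\gamma_m)\big].
$$

The number $\alpha_m$ is the corresponding crossing probability for Brownian motion. Since $\mathbb EM(\sqrt\gamma N,\gamma)=1$, we have $\alpha_m<\alpha$, and clearly $\alpha_m\to\alpha$.

**Theorem 2.4** (Exact coverage after a finite burn-in). *There are $c,C>0$ depending only on $\alpha$ such that, for each distribution with finite positive variance and all large $m$, $\ |\mathrm{err}_m-\alpha_m|\le CL(\rho_m^\star)$. Under Condition T, for all large $m$,*

$$
\alpha_m-C\Lambda(\rho_m^\star)\le\mathrm{err}_m\le\alpha_m-c\Lambda(\rho_m^\star)<\alpha .
$$

### 2.5 Relationship to earlier work

#### 2.5.1 Relationship to asymptotic anytime-valid inference

Limiting time-uniform coverage goes back to Robbins and Siegmund [20]. It was established under martingale dependence in [23] and by Bibaut, Kallus and Lindon [3]. Waudby-Smith, Kennedy and Ramdas [24] made it uniform over classes with bounded $(2+\delta)$th moments, for a delayed-start boundary. Other work treats further boundaries [10], finite horizons [13], post-hoc levels [4] and time series [9, 11].

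The coverage guarantees in this literature are limits. To our knowledge, neither eventual exact validity nor the order of the coverage error was known for (1). Theorem 2.1(a) is an infinite-horizon, studentized relative of Nagaev's boundary-crossing bound [14], and a time-uniform relative of the bound of Bentkus and Götze [2].

#### 2.5.2 Relationship to Ramdas and Martinez-Taboada

The closest nonasymptotic work is [18]. Building on an inequality of Fan, Grama and Liu [8], it constructs variance-adaptive CSs from a known sub-Gaussian proxy or a known bound on a moment of order above two. That bound enters the interval through a correction which pays for the drift described in Section 2.1. Their results are explicit and allow martingale dependence. Theorem 2.1 says that for i.i.d. data and small $\rho$, the two-sided mixture needs no correction, under a weaker moment condition.

#### 2.5.3 Relationship to nonlinear renewal theory

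Changing measure and accounting for overshoot are classical techniques for parametric mixture tests [12, 22]. A general accounting of the slack in Ville's inequality is given in [7]. Our Lemma A.6 is a distribution-uniform, self-normalized version of the expected sample size expansion of Pollak and Siegmund [15]. Renewal-theoretic overshoot limits generally need a fixed distribution and nonlattice assumptions. Lemma A.5 instead uses the curvature of the boundary to obtain a lower bound with neither.

## 3 Illustration: causal effects in randomized experiments

Let $(X_t,A_t,Y_t)$ be i.i.d. triplets of covariates, binary treatment and outcome, with known propensity score $\pi(X_t)\in[\delta,1-\delta]$ for some $\delta>0$. Fix any bounded working regressions $\bar\mu^0,\bar\mu^1$ in advance, and form the augmented inverse probability weighted pseudo-outcomes [17]

$$
F_t:=\bar\mu^1(X_t)-\bar\mu^0(X_t)+\left(\frac{A_t}{\pi(X_t)}-\frac{1-A_t}{1-\pi(X_t)}\right)\big(Y_t-\bar\mu^{A_t}(X_t)\big).
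$$

Under the usual identification assumptions, $\mathbb EF_1$ is the average treatment effect $\psi$.

**Corollary 3.1** (Exact CSs for the average treatment effect). *If $\mathbb E[Y_1^2\log(e+|Y_1|)]<\infty$ and $\mathrm{var}(F_1)>0$, then (1) computed from $(F_t)$ is a nonasymptotic $(1-\alpha)$-CS for $\psi$ for all sufficiently small $\rho$.*

This follows from Theorem 2.1, since the $F_t$ are i.i.d. and $|F_t|$ is at most a constant multiple of $1+|Y_t|$.

## 4 Conclusion

For i.i.d. data, the Gaussian mixture AsympCS is an exact CS once it is tuned for a late enough time. This holds under a sharp logarithmic tail condition, and the excess coverage has order $\Lambda(\rho)$. Our constants come partly from compactness arguments, so they do not give a numerical threshold for $\rho$. We also make no claims about martingale dependence or estimated nuisance functions, for which [23] gives asymptotic guarantees.

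## References

1. R. R. Bahadur and L. J. Savage. The nonexistence of certain statistical procedures in nonparametric problems. *Ann. Math. Statist.*, 1956.
2. V. Bentkus and F. Götze. The Berry–Esseen bound for Student's statistic. *Ann. Probab.*, 1996.
3. A. Bibaut, N. Kallus and M. Lindon. Near-optimal, near-calibrated, non-parametric sequential tests and confidence sequences with possibly dependent observations. arXiv:2212.14411.
4. B. Chugg, E. Gauthier, M. I. Jordan, A. Ramdas and I. Waudby-Smith. Post-hoc large-sample statistical inference. arXiv:2603.08002.
5. V. H. de la Peña. A general class of exponential inequalities for martingales and ratios. *Ann. Probab.*, 1999.
6. V. H. de la Peña, M. J. Klass and T. L. Lai. Self-normalized processes: exponential inequalities, moment bounds and iterated logarithm laws. *Ann. Probab.*, 2004.
7. V. H. de la Peña, M. J. Klass, V. K. de la Peña, A. Ly, L. Neishloss and F. Lin. The exact Ville identity with applications to e-values. arXiv:2607.04620.
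8. X. Fan, I. Grama and Q. Liu. Exponential inequalities for martingales with applications. *Electron. J. Probab.*, 2015.
9. M. Ge and Y. Liu. Time-uniform dependent central limit theory. arXiv:2610.29288.
10. F. Gnettner and C. Kirch. A new and flexible class of sharp asymptotic time-uniform confidence sequences. *Statist. Probab. Lett.*, 2025.
11. T. Kutta and X. Shao. Anytime-valid inference for time series via self-normalization. arXiv:2611.26536.
12. T. L. Lai and D. Siegmund. A nonlinear renewal theory with applications to sequential analysis I. *Ann. Statist.*, 1977.
13. C. Mathis and I. Waudby-Smith. Confidence horizons. arXiv:2608.03889.
14. S. V. Nagaev. On the speed of convergence in a boundary problem I, II. *Theory Probab. Appl.*, 1970.
15. M. Pollak and D. Siegmund. Approximations to the expected sample size of certain sequential tests. *Ann. Statist.*, 1975.
16. Yu. V. Prokhorov. Convergence of random processes and limit theorems in probability theory. *Theory Probab. Appl.*, 1956.
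17. J. M. Robins, A. Rotnitzky and L. P. Zhao. Estimation of regression coefficients when some regressors are not always observed. *J. Amer. Statist. Assoc.*, 1994.
18. A. Ramdas and D. Martinez-Taboada. Gaussian-efficient nonasymptotic confidence sets for unbounded means. arXiv:2610.42058.
19. H. Robbins. Statistical methods related to the law of the iterated logarithm. *Ann. Math. Statist.*, 1970.
20. H. Robbins and D. Siegmund. Boundary crossing probabilities for the Wiener process and sample sums. *Ann. Math. Statist.*, 1970.
21. Q.-M. Shao. An explicit Berry–Esseen bound for Student's t-statistic via Stein's method. In *Stein's Method and Applications*, 2005.
22. D. Siegmund. *Sequential Analysis: Tests and Confidence Intervals*. Springer, 1985.
23. I. Waudby-Smith, D. Arbour, R. Sinha, E. H. Kennedy and A. Ramdas. Time-uniform central limit theory and asymptotic confidence sequences. *Ann. Statist.*, 2024. arXiv:2103.06476.
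24. I. Waudby-Smith, E. H. Kennedy and A. Ramdas. Distribution-uniform anytime-valid inference and the Robbins–Siegmund distributions. arXiv:2311.03343.

## Appendix A: Proofs of the main results

### A.1 Reduction to a planar random walk

**Notation.** Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d. with mean zero and variance $h>0$. Later we take $\xi_i=\rho(Y_i-\mu)$. Write $s_k=\sum_{i\le k}\xi_i$ and $r_k=\sum_{i\le k}\xi_i^2$. The functional $\langle F(\xi)\rangle:=\mathbb E[\xi^2F(\xi)]/h$ is an expectation under a probability measure. Put

$$
q(y)=|y|\wedge|y|^{-1},\quad\lambda(y)=\frac{\log(1+|y|)}{1+|y|},\quad q_\theta=\langle q(\theta\xi)\rangle,\quad L_\theta=\langle1\wedge|\theta\xi|\rangle,\quad\ell_\theta=\log(e+1/|\theta|).
$$

Then $L=L_1$, $\Lambda=\langle\lambda(\xi)\rangle$ and $\varepsilon=\sup_{0<\theta\le1}\ell_\theta L_\theta$. Since $q(y)/3\le\lambda(y)\le1\wedge|y|$,

$$
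q_1\le3\Lambda,\qquad\Lambda\le L\le\varepsilon,\qquad\langle1\wedge(|\xi|/u)\rangle\le3\Lambda/u+L,\qquad\sqrt h\le12\Lambda\ \text{ if }L\le\tfrac14. \tag{4}
$$

The last bound holds because $\{\sqrt h/2<|\xi|\le1\}$ has $\langle\cdot\rangle$-mass at least $1/2$.

**Conventions.** The level $\alpha$ ranges over a fixed compact subinterval of $(0,1)$. Constants $c,C$ depend only on this interval, and $C_K$ also depends on $K$. Every lemma is asserted for $L$ below a threshold with the same dependence.

Limits are taken along sequences in which the law of $\xi$, the level and the starting point may all vary. We suppress the index and assume, by passing to a subsequence, that $\alpha$ converges.

We use the invariance principle for triangular arrays [16], together with the weak law for squares, in the following form. If the Lindeberg condition $\langle1\wedge(|\xi|/u)\rangle\to0$ holds, then

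$$
\big(u^{-1}s_{\lfloor su^2/h\rfloor},\ u^{-2}r_{\lfloor su^2/h\rfloor}\big)_{s\ge0}\Rightarrow(\mathbb B(s),s)_{s\ge0} \tag{5}
$$

locally uniformly, where $\mathbb B$ is a Wiener process. A Wiener process, with or without drift, crosses a Lipschitz curve immediately after touching it. So its exit time and exit side are almost surely continuous functionals of the path on bounded horizons.

**The boundary.** Let $w=\log((1+v)/\alpha^2)$ and $b(v)=\sqrt{(1+v)w}$. Then $b'=(w+1)/(2b)$ and $b''=-(w^2+1)/(4b^3)$. Hence $b'$ decreases strictly from $b'(0)\ge1$ to $0$. With the decreasing function $\omega(v)=\sqrt{(1+\log(1+v))/(1+v)}$,

$$
\log(\alpha M(x,v))=\frac{x^2-b(v)^2}{2(1+v)},\qquad b'(v)\le C\omega(v),\qquad\frac{b(v)}{1+v}\asymp\omega(v). \tag{6}
$$

Normalizing the integrand of (2) gives the law $\Pi_{x,v}=N\big(\frac x{1+v},\frac1{1+v}\big)$. Therefore

$$
\frac{M(x+y,v+y^2)}{M(x,v)}=\int e^{\theta y-\theta^2y^2/2}d\Pi_{x,v}\le\sqrt e,\qquad\int\theta^2d\Pi_{x,v}\le C\omega(v)^2\ \text{ if }\alpha M(x,v)\le\sqrt e. \tag{7}
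$$

**The walk.** Let $D=\{(x,v):v\ge0,\ |x|<b(v)\}$ and $D_1=D\cap\{v\le1\}$. For $z\in D_1$, let $(S_t,V_t)=z+(s_t,r_t)$, and let $\tau$ be its exit time from $D$. Write $M_t=M(S_t,V_t)$ and $Z_t(\theta)=e^{\theta S_t-\theta^2V_t/2}$. On $\{\tau<\infty\}$, (7) gives

$$
\alpha M_{\tau-1}\ge e^{-1/2},\qquad\alpha M_\tau\le\sqrt e,\qquad0\le R:=\alpha M_\tau-1\le C\big(1\wedge\omega(V_{\tau-1})|\xi_\tau|\big). \tag{8}
$$

Define $p(z)=\mathbb P(\tau<\infty)$, $\ \mathcal O(z)=\mathbb E[R;\tau<\infty]$ and $\Delta_\theta=\mathbb E[Z_\tau(\theta);\tau<\infty]-Z_0(\theta)$. By Tonelli's theorem,

$$
\alpha M(z)-p(z)=\mathcal O(z)-\alpha\int\Delta_\theta\,\phi(\theta)\,d\theta. \tag{9}
$$

**Proposition A.1** (Crossing probability of the walk). *There are $c,C>0$ such that for all $z\in D_1$:*

*(a) if $L\le c$, then $|\alpha M(z)-p(z)|\le CL$;*

*(b) if $\varepsilon\le c$, then $|\alpha M(z)-p(z)|\le C\Lambda$;*

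*(c) if $\varepsilon\le c$ and $|z|\le c$, then $\alpha M(z)-p(z)\ge c\Lambda$.*

Sections A.2–A.4 prove this proposition.

### A.2 A change of measure

Let $f(y)=(e^{y-y^2/2}-1-y)/y^2$, with $f(0)=0$. Write $f=f_o-f_e$, where $f_o$ is odd and $f_e(y)=(1-e^{-y^2/2}\cosh y)/y^2$ is positive for $y\neq0$. Since $f(y)=-y/3-y^2/12+O(|y|^3)$ at zero, inspection at zero and infinity gives

$$
|f|+|f_o|\le Cq,\qquad f_e\asymp q^2. \tag{10}
$$

For $\theta\ne0$, put

$$
g=\theta^2h,\qquad\chi_\theta=\mathbb Ee^{\theta\xi-\theta^2\xi^2/2}=1+g\langle f(\theta\xi)\rangle,\qquad\kappa_\theta=g^{-1}\log\chi_\theta,\qquad T=g\tau.
$$

Let $\mathbb P_\theta$ make the increments i.i.d. with density $e^{\theta\xi-\theta^2\xi^2/2}/\chi_\theta$ relative to their original law. For $|\theta|\le K$, where $K\ge1$, we have

$$
|\kappa_\theta|\le Cq_\theta\le CL_\theta\le CKL,\qquad|\kappa_\theta|\ell_\theta\le C_K\varepsilon,\qquad|\kappa_\theta-\langle f(\theta\xi)\rangle|\le Cgq_\theta^2. \tag{11}
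$$

**Lemma A.2** (Exit times under the tilted law). *(i) For $0<|\theta|\le K$, $s\ge0$ and $j\in\{0,1,2\}$,*

$$
\mathbb P_\theta(T>s)\le e^{C_K\ell_\theta-s/8},\qquad\mathbb E_\theta[T^je^{|\kappa_\theta|T}]\le C_K\ell_\theta^je^{C_K|\kappa_\theta|\ell_\theta},\qquad\Delta_\theta=Z_0(\theta)\big(\mathbb E_\theta e^{\kappa_\theta T}-1\big).
$$

*(ii) There is a constant $K_0$ such that $\int_{|\theta|>K}|\Delta_\theta|\phi\,d\theta\le C\Lambda e^{-K^2/8}$ for all $K\ge K_0$.*

*Proof.* (i) Let $(x,v)\in D$ and $u=\theta^2(1+v)$. Then

$$
|\theta x|\le\sqrt{u\log(u/(\alpha\theta)^2)}\le u/8+2\log(u/(\alpha\theta)^2).
$$

Hence $\theta x-\theta^2v/2\le C_K\ell_\theta-\theta^2v/4$. Also $\mathbb Ee^{-\theta^2\xi^2/4}\le1-g(1-L_\theta)/4$ and $|\log Z_0(\theta)|\le C_K$. So

$$
\mathbb P_\theta(\tau>t)=\chi_\theta^{-t}Z_0(\theta)^{-1}\mathbb E[Z_t(\theta);\tau>t]\le e^{C_K\ell_\theta-gt/8}.
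$$

As $g\le1$, this gives the tail bound. Thus $T$ is stochastically dominated by $C_K\ell_\theta$ plus an exponential variable of mean 8. The moment bounds follow because $|\kappa_\theta|\le1/16$. The last identity is the change of measure at $\tau$, which is finite $\mathbb P_\theta$-almost surely.

(ii) Choose $K_0\ge2$ with $b(v)\le K_0(1+v)/4$ for all $v$. For $|\theta|\ge K_0$ and $t<\tau$, we have $\phi(\theta)Z_t(\theta)\le e^{-\theta^2/4-V_t}$. Moreover $\mathbb Ee^{-V_t}\le(1-h/2)^t$. Telescoping gives

$$
\Delta_\theta=(\chi_\theta-1)\,\mathbb E\sum_{t<\tau}Z_t(\theta).
$$

Since $q(\theta y)\le|\theta|q(y)$, we have $|\chi_\theta-1|\le C|\theta|^3h\Lambda$. Therefore $\phi(\theta)|\Delta_\theta|\le C\Lambda|\theta|^3e^{-\theta^2/4}$, and we integrate. ∎

**Lemma A.3** (Late exits). *For $v\ge0$ and $t\ge1$,*

$$
\mathbb P(\tau<\infty,V_\tau\ge v)\le C\min\{\omega(v)^{1/2},e^{C\varepsilon}\omega(v)\},\qquad\mathbb P(t<\tau<\infty)\le C(ht)^{-1/5}.
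$$

*Proof.* By (7), (8) and Markov's inequality, on the first event $\Pi_{S_\tau,V_\tau}$ gives mass at least $1/2$ to $\{|\theta|\le C_1\omega(v)\}$, for a constant $C_1\ge1$. On that event, therefore, $1\le2\alpha\int_{|\theta|\le C_1\omega(v)}Z_\tau(\theta)\phi\,d\theta$. By Lemma A.2(i) with $K=C_1$ and (11),

$$
\mathbb E[Z_\tau(\theta);\tau<\infty]\le C\min\{|\theta|^{-1/2},e^{C\varepsilon}\}.
$$

Integrating proves the first bound. For the second, take $v=ht/4$ and use $\mathbb P(V_t\le ht/4)\le e^{ht/4}(1-h/2)^t\le e^{-ht/4}$. ∎

### A.3 Upper and lower bounds on the overshoot

We use the following consequence of (4) and (5). For every $C_0\ge1$ there are $K_1\ge12$ and $c_0>0$ such that, if $L\le1/K_1$, $u\ge K_1\Lambda$ and $n=\lceil u^2/h\rceil$, then

$$
n\le2u^2/h\qquad\text{and}\qquad\mathbb P(\pm s_n\ge C_0u,\ r_n\le2u^2)\ge c_0\quad\text{for either sign}. \tag{12}
$$

Indeed, $\langle1\wedge(|\xi|/u)\rangle\le4/K_1$, so these probabilities tend uniformly to $\mathbb P(\mathbb B(1)\ge C_0)$ as $K_1\to\infty$.

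**Lemma A.4** (Overshoot, upper bound). *We have $\mathcal O(z)\le CL$ and $\mathcal O(z)\le C\Lambda+Ce^{C\varepsilon}q_1$.*

*Proof.* Say that $t$ is in block $j\ge0$ if $2^j\le1+V_t<2^{j+1}$. Put $\omega_j=\omega(2^j-1)$, $\ \pi_j=\mathbb P(\tau<\infty,V_\tau\ge2^j-1)$ and $d_t=b(V_t)-|S_t|$. If $t=\tau-1$ is in block $j$, then (6), (8) and the monotonicity of $b$ give $d_t\le|\xi_\tau|\wedge(C_2/\omega_j)$ for a constant $C_2$.

**Step 1: Time spent near the boundary.** Let $N_j(u)$ be the expected number of times $t<\tau$ in block $j$ with $d_t\le u$. We claim that

$$
N_j(u)\le C\pi_ju^2/h\qquad\text{for }K_1\Lambda\le u\le C_2/\omega_j. \tag{13}
$$

From block $j$, increasing $V$ by $2u^2$ raises the boundary by at most $C\omega_ju^2\le(C_0-1)u$, for a suitable constant $C_0$. Fix $K_1$ accordingly.

Start a trial of $n=\lceil u^2/h\rceil$ steps at the first counted time. Start each further trial at the first counted time at least $n$ steps after the previous start. By (12), each trial contains the exit with conditional probability at least $c_0$, and then $V_\tau\ge2^j-1$. At most one trial contains the exit, so the expected number of trials is at most $\pi_j/c_0$. Each trial accounts for at most $n$ counted times. This proves (13).

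**Step 2: Summing over the last jump.** By (8), exits with $|\xi_\tau|\le K_1\Lambda$ contribute at most $C\Lambda$ to $\mathcal O(z)$. By (8), (13) and independence of the next increment, the other exits contribute at most

$$
C\sum_j\pi_j\frac{\mathbb E(1\wedge\omega_j|\xi|)^3}{\omega_j^2h}=C\Big\langle\sum_j\pi_j\min\{\omega_j|\xi|,(\omega_j\xi)^{-2}\}\Big\rangle .
$$

We have $\omega_{j+1}\le0.93\,\omega_j$. The bound $\pi_j\le C\omega_j^{1/2}$ makes the inner sum at most $C(1\wedge|\xi|)$. The bound $\pi_j\le Ce^{C\varepsilon}\omega_j$ makes it at most $Ce^{C\varepsilon}q(\xi)$, as one sees by splitting at $\omega_j|\xi|=1$. ∎

*Proof of Proposition A.1(a).* Lemma A.2(i) and (11) give $|\Delta_\theta|\le CL\ell_\theta|\theta|^{-1/2}$ for $|\theta|\le K_0$. Insert this, Lemma A.2(ii) and Lemma A.4 into (9). ∎

A lattice walk can cross a flat boundary with no overshoot. The next lemma shows that curvature prevents this. Two nearby walks with the same increments have distances to the boundary that differ by a slowly changing amount, so they cannot both usually land on it.

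**Lemma A.5** (Overshoot, lower bound). *There are $c>0$ and $\delta\in(0,1)$ such that, if $L\le\delta$ and $|z|\le\delta$,*

$$
\mathcal O(z)\ge c\,\big\langle|\xi|\,\mathbf 1(\Lambda/4<|\xi|\le\delta)\big\rangle .
$$

*Proof.* Fix a constant $v^\star$ with $3b'(v^\star-1)<1/8$. For $y>0$, let $\Gamma_y(z)$ be the probability that, at some finite time $t\le\tau$, the walk lies in

$$
\mathcal T_y=\big\{(x,v):v\le v^\star,\ \ b(v)-x\in(-\infty,-y/8]\cup[y/8,y/2]\big\}.
$$

Steps 1 and 2 show that, for some $c,\delta>0$, we have $\Gamma_y(z)\ge c$ whenever $L\le\delta$, $|z|\le\delta$ and $\Lambda/4\le y\le\delta$. Suppose this fails. Then there is a sequence with $y\ge\Lambda/4$ along which $L$, $z$, $y$ and $\Gamma_y(z)$ all tend to zero.

**Step 1: Reaching a nearby starting point.** Let $a=K_2y$, where $K_2\ge4$ is a large constant. Put $n=\lceil a/h\rceil$ and $\tau'=\inf\{k\ge n:s_k\ge a/8\}$. By (4), the limit (5) applies with $u=\sqrt a$. Hence

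$$
\liminf\mathbb P(s_n<0,\ \tau'\le2n)\ge\mathbb P(\mathbb B(1)<0<\mathbb B(2))=1/8.
$$

Apply the trial argument for (13) to the flat level $a/8$. For $u\ge K_1\Lambda$, it bounds the expected number of $k\in[n,\tau')$ with $a/8-s_k\le u$ by $Cu^2/h$. Summing over the crossing jump and using (4), we obtain, for $K_2$ large,

$$
\mathbb P(s_n<0,\ \tau'<\infty,\ s_{\tau'}>a/4)\le C\langle\mathbf 1(|\xi|>a/8)\rangle\le C(96/K_2+L)\le1/16.
$$

Also $r_n/a\to1$, $r_{2n}/a\to2$ and $\max_{k\le2n}|s_k|\to0$ in probability. So eventually, with probability at least $1/20$, we have $\tau'<\tau$ and $(s_{\tau'},r_{\tau'})\in[a/8,a/4]\times[a/2,3a]$. By the strong Markov property, there are deterministic points $\mathbf a=(a_1,a_2)$ in this rectangle with $\Gamma_y(z+\mathbf a)\to0$.

**Step 2: Using curvature.** Run walks from $z$ and $z+\mathbf a$ with the same increments. When the first is at $(x,v)$, the second's signed distance to the upper boundary exceeds the first's by

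$$
G(v)=b(v+a_2)-b(v)-a_1.
$$

Along a subsequence, $G(v)/y\to K_2(\bar a_2b'(v)-\bar a_1)$ uniformly on $[0,v^\star]$, where $\bar a_1\in[1/8,1/4]$ and $\bar a_2\in[1/2,3]$. This limit is continuous and decreasing. It is at least 1 at $v=0$ and negative at $v^\star-1$. So there is a fixed open interval $I\subset(0,v^\star-1)$ such that eventually $G\in(y/4,y/2)$ on $I$ and $G>0$ on $[0,\sup I]$.

Let $E$ be the event that the first walk exits through the upper boundary with $V_\tau\in I$. By (5) with $u=1$ and the full support of Wiener measure, $\liminf\mathbb P(E)>0$. On $E$ the second walk has not exited earlier, since it is farther from both boundaries.

On $E$, either $b(V_\tau)-S_\tau\le-y/8$ and the first walk is in $\mathcal T_y$, or $b(V_\tau)-S_\tau\in(-y/8,0]$ and the second walk is in $\mathcal T_y$. Thus $\Gamma_y(z)+\Gamma_y(z+\mathbf a)\ge\mathbb P(E)$, a contradiction.

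**Step 3: From visits to overshoot.** By (6), $R\ge c(|S_\tau|-b(V_\tau))$ when $V_\tau\le v^\star+2$. Suppose that for some $y\in[\Lambda/4,\delta]$ the part of $\mathcal T_y$ outside $D$ is hit with probability at least $\Gamma_y(z)/2$. Then $\mathcal O(z)\ge cy\ge c\Lambda/4$, which suffices because $q_1\le3\Lambda$.

Otherwise, for every such $y$, the inner strip of $\mathcal T_y$ is hit with probability at least $c$. Consider the next $\lfloor y^2/(600h)\rfloor$ steps. By the inequalities of Kolmogorov and Markov, with probability at least $1/2$, $S$ moves by at most $y/16$ and $V$ by at most $y^2$ during these steps. After decreasing $\delta$ if necessary, and counting the hitting time itself, we get

$$
\mathbb E\,\#\{t<\tau:\ V_t\le v^\star+1,\ b(V_t)-S_t\le3y/4\}\ge cy^2/h.
$$

From any of these states, an increment equal to $y$ produces an exit with $S_\tau-b(V_\tau)\ge y/4-b'(0)y^2\ge y/8$. Integrating over the law of that increment gives $\mathcal O(z)\ge c\langle\xi\,\mathbf 1(\Lambda/4<\xi\le\delta)\rangle$. Reflecting the walk gives the same bound for negative increments. ∎

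### A.4 Cancellation of the drift

Put $A_\theta=\mathbb E_\theta T$ and $B_\theta=Z_0(\theta)A_\theta$. Lemma A.2 gives $B_\theta\le C_K\ell_\theta$ for $|\theta|\le K$. Although $B_\theta$ can diverge as $\theta\to0$, we need $B_\theta-B_{-\theta}$ to be uniformly small.

**Lemma A.6** (Near symmetry of the mean exit time). *Consider a sequence with $L\to0$, $z\in D_1$ and $\limsup\varepsilon\le\bar\varepsilon<\infty$. The constant $C$ below does not depend on $\bar\varepsilon$.*

*(i) If $0\ne\theta\to0$, then*

$$
\limsup\Big|A_\theta-(1-p(z))\log\frac{2\ell_\theta}{e\alpha^2\theta^2}\Big|\le C(\bar\varepsilon+\bar\varepsilon^{1/4}).
$$

*(ii) For fixed $K$, $\ \limsup\sup_{0<\theta\le K}|B_\theta-B_{-\theta}|$ is finite. If also $z\to0$, it is at most $C(\bar\varepsilon+\bar\varepsilon^{1/4})$, and $\liminf\inf_{0<|\theta|\le1}B_\theta/\ell_\theta>0$.*

*Proof.* Steps 1–3 prove (i), and Step 4 deduces (ii). Write $\ell=\ell_\theta$ and $\eta_i=\theta\xi_i$. Using $\mathbb E\eta_1=0$, (10) and the Gaussian decay of the tilting density, we have for bounded $\theta$

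$$
\mathbb E_\theta\eta_1=g(1+O(L_\theta)),\qquad\mathbb E_\theta\eta_1^2=g(1+O(L_\theta)),\qquad\mathbb E_\theta|\eta_1|^j\le CgL_\theta\quad(3\le j\le8). \tag{14}
$$

**Step 1: Localizing the exit time.** Let $t_1=\lceil|\theta|/g\rceil$, $t_2=\lceil c_1\ell/g\rceil$ and $t_3=\lceil C_3\ell/g\rceil$, where $c_1\le1$ is small and $C_3\ge3$ is large.

Since $|e^{y-y^2/2}-1|\le C|y|$, the likelihood ratio of $t$ increments has second moment at most $e^{Cgt}$ under $\mathbb P$. Cauchy–Schwarz and Lemma A.3 give

$$
\mathbb P_\theta(\tau\le t_1)=p(z)+O(|\theta|^{1/5}),\qquad\mathbb P_\theta(t_1<\tau\le t_2)\le C|\theta|^{1/10}e^{Cc_1\ell}\le C|\theta|^{1/20}.
$$

Lemma A.2 gives $\mathbb E_\theta[1+T;\tau>t_3]\le C|\theta|$.

**Step 2: Controlling fluctuations.** Put $\widetilde V_t=\theta^2(1+V_t)$ and $W_t=\theta S_t-\widetilde V_t$. Both start at $O(|\theta|)$. By (14), the increments of $W$ have mean $O(gL_\theta)$, second moment $g(1+O(L_\theta))$ and fourth moment $O(gL_\theta)$. Also $gt_3L_\theta\le C\varepsilon$.

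Let $\Xi=\max_{t\le t_3}|\widetilde V_t-gt|$ and $W^\star=\max_{t\le t_3}|W_t|$. Under $\mathbb P_\theta$, Doob's inequality eventually gives

$$
\|\Xi\|_2\le C(\varepsilon+\sqrt\varepsilon)+o(1),\qquad\|W^\star\|_4\le C\sqrt\ell,\qquad\mathbb E_\theta\max_{t\le t_1}|W_t|=o(1). \tag{15}
$$

Let $\mathcal G=\{t_2<\tau\le t_3,\ \Xi\le c_1\ell/2\}$. On $\mathcal G$, both $\widetilde V_{\tau-1}$ and $\widetilde V_\tau$ lie in $[c\ell,C\ell]$. The complement of $\mathcal G\cup\{\tau\le t_1\}$ has probability $O(\ell^{-2})$. Consequently,

$$
\mathbb P_\theta(\mathcal G)=1-p(z)+O(\ell^{-2}),\qquad\big|A_\theta-\mathbb E_\theta[\widetilde V_\tau;\mathcal G]\big|\le C(\varepsilon+\sqrt\varepsilon)+o(1). \tag{16}
$$

**Step 3: Expanding at the exit.** Rearranging (2) gives

$$
\widetilde V_\tau=\log\frac1{\alpha^2\theta^2}+2\log(\alpha M_\tau)-2W_\tau+\log\widetilde V_\tau-\frac{W_\tau^2}{\widetilde V_\tau}. \tag{17}
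$$

By (8), (15) and (17), both $\mathbf 1_{\mathcal G}(\widetilde V_\tau/(2\ell)-1)$ and $\mathbf 1_{\mathcal G}(T/(2\ell)-1)$ tend to zero in probability. We integrate the last four terms of (17) over $\mathcal G$.

- On $\mathcal G$ we have $\omega(V_{\tau-1})\le C|\theta|$. By (8) and (14), $\mathbb E_\theta[\log(\alpha M_\tau);\mathcal G]\le C\,\mathbb E_\theta\max_{t\le t_3}|\eta_t|\le C\varepsilon^{1/4}$.
- Wald's identity gives $|\mathbb E_\theta W_{\tau\wedge t_3}|\le C\varepsilon+o(1)$. By (15) and Cauchy–Schwarz, the contribution from $\mathcal G^c$ is $o(1)$. So $|\mathbb E_\theta[W_\tau;\mathcal G]|\le C\varepsilon+o(1)$.
- Bounded convergence gives $\mathbb E_\theta[\log(\widetilde V_\tau/(2\ell));\mathcal G]\to0$.
- Let $W'=W_{\lfloor2\ell/g\rfloor}-W_{t_1}$. Kolmogorov's inequality on windows $|gt-2\ell|\le s\ell$, with $s\downarrow0$, gives $\mathbf 1_{\mathcal G}(W_\tau-W')/\sqrt\ell\to0$ in probability. The variable $W'$ is independent of $\{\tau>t_1\}$, and $\mathbb E_\theta W'^2=(2+o(1))\ell$. The fourth moment in (15) gives uniform integrability. Hence $\mathbb E_\theta[W_\tau^2/\widetilde V_\tau;\mathcal G]=1-p(z)+o(1)$.

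Together with (16), these estimates prove (i).

**Step 4: Uniformity in $\theta$.** Choose $\theta$ nearly attaining the supremum or infimum in (ii), and pass to a subsequence with $\theta\to\theta_\infty$.

If $\theta_\infty=0$, then $Z_0(\pm\theta)=1+O(|\theta|)$, so $B_{\pm\theta}=A_{\pm\theta}+o(1)$. The main term in (i) is even in $\theta$, which bounds the difference. When $z\to0$, Proposition A.1(a) gives $p(z)-\alpha\to0$, so $B_\theta/\ell_\theta=2(1-\alpha)+o(1)$.

If $\theta_\infty\ne0$, then $B_{\pm\theta}$ are bounded. Suppose also that $z\to0$. By (14) and the invariance principle, $h\tau$ converges in law under $\mathbb P_{\pm\theta}$ to the exit time of $\mathbb B(s)\pm\theta_\infty s$ from $(-b(s),b(s))$. This law is the same for both signs. Lemma A.2 gives uniform integrability, so $B_\theta$ and $B_{-\theta}$ have a common positive limit. ∎

**Lemma A.7** (Integrals over the mixture). *For $K\ge1$ and $\delta\in(0,1)$,*

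$$
\int_0^K\big(q_\theta+\ell_\theta\langle f_e(\theta\xi)\rangle\big)d\theta\le C_K\Lambda,\qquad\int_0^K\ell_\theta^2q_\theta^2\,d\theta\le C_K\varepsilon\Lambda,
$$

$$
\int_0^1\ell_\theta\langle f_e(\theta\xi)\rangle\,d\theta\ge c\,\delta\,\langle\lambda(\xi)\mathbf 1(|\xi|>\delta)\rangle .
$$

*Proof.* For the first and third bounds, use (10) and fix $y=|\xi|$. If $y\le1$, use $q(\theta y)\le\theta y$, with equality for $\theta\le1$. If $y>1$, substitute $s=\theta y$. The upper bound then follows from $\ell_{s/y}\le\log(e+y)+\ell_s$, and the lower bound by restricting to $s\in[1/2,1]$.

For the second bound, the part of $q_\theta$ from $|\xi|\le1$ is at most $3\theta\Lambda$, and it contributes at most $C_K\Lambda^2\le C_K\varepsilon\Lambda$. Let $\nu$ be the law of $|\xi|$ under $\langle\cdot\rangle$. For $1<y\le y'$,

$$
q(\theta y)q(\theta y')\le1\wedge(\theta y)^{-2},\qquad\nu([y,\infty))\le L_{1/y}\le\frac{\varepsilon}{\log(e+y)}.
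$$

So the part from $|\xi|>1$ contributes at most

$$
C\int_{y>1}\frac{\log^2(e+y)}y\,\nu([y,\infty))\,\nu(dy)\le C\varepsilon\Lambda.\qquad∎
$$

*Proof of Proposition A.1(b) and (c).* Fix $K\ge K_0$. By (11) and Lemma A.7, along any sequence with $L\to0$,

$$
\int_{-K}^K\kappa_\theta B_\theta\,\phi\,d\theta=\int_0^K\Big[(B_\theta-B_{-\theta})\langle f_o(\theta\xi)\rangle-(B_\theta+B_{-\theta})\langle f_e(\theta\xi)\rangle\Big]\phi\,d\theta+o(\Lambda). \tag{18}
$$

Now let $\varepsilon\to0$. Lemma A.2(i) and (11) give $|\Delta_\theta-\kappa_\theta B_\theta|\le C_K\ell_\theta^2q_\theta^2$. By Lemmas A.2(ii) and A.7, the integral $\int\Delta_\theta\phi\,d\theta$ therefore differs from (18) by at most $(Ce^{-K^2/8}+o(1))\Lambda$.

Lemmas A.6(ii) and A.7 show that (18) is $O(\Lambda)$, and Lemma A.4 gives $\mathcal O(z)=O(\Lambda)$. By (9), $|\alpha M(z)-p(z)|/\Lambda$ is bounded along every such sequence. This proves (b), since a failure of (b) would give a sequence along which the ratio diverges.

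If also $z\to0$, the $f_o$ term in (18) is $o(\Lambda)$ by Lemma A.6(ii) with $\bar\varepsilon=0$. The $f_e$ integrand has a fixed sign, so we may keep only $\theta\le1$. Take $\delta$ from Lemma A.5. Then (9) and Lemmas A.5–A.7 give, for some $c'>0$ independent of $K$,

$$
\alpha M(z)-p(z)\ge c'\big\langle\lambda(\xi)\mathbf 1(\Lambda/4<|\xi|\le\delta)\big\rangle+c'\big\langle\lambda(\xi)\mathbf 1(|\xi|>\delta)\big\rangle-\big(Ce^{-K^2/8}+o(1)\big)\Lambda .
$$

The two brackets sum to at least $3\Lambda/4$, because $\lambda(y)\le|y|$. Taking $K$ large shows that $\liminf(\alpha M(z)-p(z))/\Lambda>0$ along every sequence with $\varepsilon\to0$ and $z\to0$. This proves (c). ∎

### A.5 Proof of Theorem 2.1

Take $\xi_i=\rho(Y_i-\mu)$ and $z=0$. Use a compact interval of levels with $\alpha$ in its interior, and write $p_\alpha$ to show the level. Miscoverage at time $t$ means $|S_t|\ge b(V_t-S_t^2/t)$. Since $b$ is increasing, $\mathrm{err}(\rho)\ge p_\alpha(0)$. We now prove an approximate converse.

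**Step 1: Late times.** We claim that, for $t$ larger than a constant,

$$
V_t\le t\ \text{ and }\ \mu\notin\widetilde C_t(\rho)\quad\Longrightarrow\quad\alpha M_t\ge\exp\{-C(\log t)^2/t\}. \tag{19}
$$

This is clear if $\alpha M_t\ge1$. Otherwise $r:=S_t^2/(1+V_t)\le\log((1+t)/\alpha^2)\le t/2$, and

$$
2\log M(S_t,V_t-S_t^2/t)-2\log M_t=\frac{r^2/t}{1-r/t}-\log(1-r/t)\le\frac{2(r^2+r)}t.
$$

This gives (19). The maximal inequality for averages gives $\mathbb P(\exists t:V_t>t)\le h$.

**Step 2: Early times.** Let $t_0=\lceil h^{-2/3}\rceil$ and $\xi'=\xi\mathbf 1(|\xi|\le1)$. Each of $\mathbb P(\xi\ne\xi')$, $|\mathbb E\xi'|$ and $\mathbb E\xi'^4$ is at most $hq_1\le3h\Lambda$. Truncation and Doob's inequality for fourth moments bound the probability of miscoverage by time $t_0$ by

$$
\mathbb P\Big(\max_{t\le t_0}|S_t|\ge b(0)\Big)\le C\big((t_0h)^2+t_0h\Lambda\big).
$$

**Step 3: Conclusion.** Put $\alpha'=\alpha\exp\{C(\log t_0)^2/t_0\}$. Since $\sqrt h\le12\Lambda$, we have, uniformly as $L\to0$,

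$$
\alpha'=\alpha+o(\Lambda),\qquad p_\alpha(0)\le\mathrm{err}(\rho)\le p_{\alpha'}(0)+o(\Lambda).
$$

As $M(0,0)=1$, Proposition A.1 gives (b), and it gives (a) for small $L$. For all other $L$, part (a) holds after increasing $C$. ∎

### A.6 Proof of Theorem 2.3

Let $H\ge1$ be a large constant, chosen at the end. The constants $c,C$ do not depend on $H$.

**Step 1: The distribution.** Choose $x_1\ge e^{4H}$ and $x_{k+1}\ge x_k^4$ with $\sum_k\varphi(x_k)/\log x_k<\infty$. Give $x_k$ probability $H/(x_k^2\log x_k)$, and split the remaining mass between $\pm1$ so that the mean is zero. This is possible because $\sum_kH/\log x_k\le1/3$.

Then $\sigma^2\in[1,4/3]$ and $\mathbb E[Y_1^2\varphi(|Y_1|)]<\infty$. For $x>1$, we have $\mathbb E[Y_1^2\mathbf 1(|Y_1|>x)]\le4H/(3\log x)$.

Take $\rho=x_k^{-3/4}$, $J=x_k^{1/4}$ and $z=0$, and let $k\to\infty$. Then $L\to0$, and (3) gives $\varepsilon\le CH$. The variable $\xi=\rho Y_1$ has an atom at $J$ with $\langle\cdot\rangle$-mass $H/(4\sigma^2\log J)$. All its other values have modulus at most $J^{-2}$ or at least $J^2$. Hence $q_1=o(1/J)$, and eventually $\Lambda\le CH/J$. Lemma A.4 then gives $\mathcal O(0)\le CH/J$ eventually.

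**Step 2: The second-order drift dominates.** Jensen's inequality and Lemma A.2 give

$$
\int\Delta_\theta\phi\,d\theta\ge\int_{-K_0}^{K_0}\big(e^{\kappa_\theta A_\theta}-1-\kappa_\theta A_\theta\big)\phi\,d\theta+\int_{-K_0}^{K_0}\kappa_\theta A_\theta\,\phi\,d\theta-C\Lambda.
$$

Here $A_\theta=B_\theta$. By (18) and Lemmas A.6(ii) and A.7, the last two terms together are eventually at least $-CH\Lambda\ge-CH^2/J$.

The first integrand is nonnegative. Since $f$ is positive on $[-2,-1]$, (10) and (11) give $\kappa_\theta\ge cH/\log J$ for $\theta\in[-2/J,-1/J]$. On the same interval, Lemma A.6(i) and Proposition A.1(a) give $A_\theta\ge c\log J$. By (9), for all large $k$,

$$
\mathrm{err}(\rho)-\alpha\ge p(0)-\alpha\ge\frac{c\,(e^{cH}-1-cH)-CH^2}J.
$$

This is positive when $H$ is large enough. ∎

### A.7 Proof of Theorem 2.4

Fix the distribution, and let $m$ be large. Write $\gamma=\gamma_m$ and $\Lambda^\star=\Lambda(\rho_m^\star)$. By (4), $\Lambda^\star\ge m^{-3/4}/12$. The definition of $\Lambda$ gives

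$$
k^{-1}\Lambda(\rho)\le\Lambda(k\rho)\le k\Lambda(\rho)\qquad(k\ge1). \tag{20}
$$

Put $\zeta_i=(Y_i-\mu)/(\sigma\sqrt m)$, $\ S=\sum_{i\le m}\zeta_i$, $\ V=\sum_{i\le m}\zeta_i^2$ and $U=S/\sqrt V$, with $0/0=0$. Let $S',V',U'$ omit the first observation.

**Step 1: Moments of $U$.** We have $|U|\le\sqrt m$, and $\mathbb P(V'<1/2)$ is exponentially small in $m$. On $\{V\ge1/2\}$,

$$
|U|\le\sqrt2\,\Big|\sum_{i\le m}\zeta_i\mathbf 1(|\zeta_i|\le1)\Big|+\#\{i\le m:|\zeta_i|>1\}^{1/2}.
$$

The truncated sum and the count are sums of independent variables bounded by 1, each with absolute mean and variance at most 1. So every moment of $U$ is bounded by an absolute constant for large $m$. The same holds for $U'$.

**Step 2: A smooth normal approximation.** Let $G$ be absolutely continuous with $|G'(x)|\le|x|$. We claim that

$$
|\mathbb EG(U)-\mathbb EG(N)|\le C\Lambda\big(1/(\sigma\sqrt m)\big)\le C\gamma^{-1/2}\Lambda^\star. \tag{21}
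$$

The second inequality is (20). For the first we use Stein's method, which was applied to self-normalized sums in [21]. The function

$$
F(x)=e^{x^2/2}\int_{-\infty}^x(G(s)-\mathbb EG(N))e^{-s^2/2}ds
$$

solves $F'-xF=G-\mathbb EG(N)$. Gaussian tail bounds and this equation give $|F^{(j)}(x)|\le C(1+|x|)^{j+1}$ for $j=0,1,2$, almost everywhere when $j=2$.

Put $\Psi(x,v)=F(x/\sqrt v)/\sqrt v$. By exchangeability and $\mathbb E\zeta_1=0$, up to an exponentially small error,

$$
\mathbb E[F'(U)-UF(U)]=m\,\mathbb E\Big[\zeta_1\big\{\zeta_1\Psi_x(S,V)-\Psi(S,V)+\Psi(S',V')\big\};\ V'\ge\tfrac12\Big].
$$

The expression in braces has modulus at most $C(1\wedge\zeta_1^2)(1+|U'|)^3$. For $|\zeta_1|\le1$ this is Taylor's theorem. For $|\zeta_1|>1$ it follows from $|\zeta_1|\le V$ and $|U|\le|U'|+1$. Independence and Step 1 bound the display by $Cm\,\mathbb E[\zeta_1^2q(\zeta_1)]$, which proves (21).

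**Step 3: Conditioning on the first $m$ observations.** Let $\mathcal E=\{V\ge1/2,\ U^2\le m/2\}$, so that $\mathbb P(\mathcal E^c)=O(m^{-2})$. On $\mathcal E$ we have $\rho_m\le2\rho_m^\star$. Given $Y_1,\dots,Y_m$, the later observations drive the walk of Section A.1 with increments $\rho_m(Y_i-\mu)$, started from

$$
z=(U\sqrt v,v),\qquad v=\frac{\gamma}{1-U^2/m}\le2\gamma.
$$

Set $p(z)=1$ for $z\notin D$, and let $\alpha'=\alpha\exp\{C(\log m)^2/m\}$. By (19) and the maximal inequality for averages,

$$
\mathbb E[p_\alpha(z);\mathcal E]\le\mathrm{err}_m\le\mathbb E[p_{\alpha'}(z);\mathcal E]+O(1/m). \tag{22}
$$

Let $a\in\{\alpha,\alpha'\}$ and $u_a=1\wedge aM$. The function $u_a$ is 1-Lipschitz in $\log(aM)$. Also $|\partial_v\log M(U\sqrt v,v)|\le1+U^2$, and $|v-\gamma|\le2\gamma U^2/m$ on $\mathcal E$. Applying (21) to $G(x)=\gamma^{-1}u_\alpha(\sqrt\gamma x,\gamma)$ gives

$$
\mathbb E[u_a(z);\mathcal E]=\alpha_m+O\big((\log m)^2/m+\sqrt\gamma\,\Lambda^\star\big)=\alpha_m+o(\Lambda^\star). \tag{23}
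$$

On $\mathcal E$, Proposition A.1(a) gives $|u_a(z)-p_a(z)|\le CL(\rho_m)\le2CL(\rho_m^\star)$. With (22) and (23), this proves the first assertion.

Under Condition T, we have $\varepsilon(\rho_m)\le\varepsilon(2\rho_m^\star)\to0$ on $\mathcal E$. Proposition A.1(b) and (20) then give

$$
|u_a(z)-p_a(z)|\le C\Lambda^\star(2\vee\hat\sigma_m/\sigma),
$$

and the random factor has second moment at most 5. Since $z\to0$ and $\rho_m/\rho_m^\star\to1$ in probability, Proposition A.1(c) gives $u_a(z)-p_a(z)\ge c\Lambda^\star$ with probability tending to one. By Cauchy–Schwarz, the exceptional event contributes $o(\Lambda^\star)$. Therefore

$$
c\Lambda^\star\le\mathbb E[u_a(z)-p_a(z);\mathcal E]\le C\Lambda^\star
$$

for all large $m$. Combining this with (22) and (23) completes the proof. ∎
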